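\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\name}{{\sf Marten}\xspace}
\newcommand{\otter}{{\sf Otter}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fok}[2]{\langle #1,#2\rangle}

\title{\name: An MEV-Resilient Automated Market Maker\\ without Censorship Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
\thispagestyle{empty}

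\begin{abstract}
The incentive-compatible batch automated market makers (AMMs) known so far rely
on the consensus layer to keep the block builder from censoring orders. A recent
impossibility theorem of Shi, Zhang, Chung, and Li has been read as showing that
they must. We show that they need not.

We present \name, a deterministic AMM mechanism for plain consensus, where
blocks are finite and a single builder may censor orders, reorder them, inject
fake ones, and trade on its own account. Bidding truthfully under one identity
is exactly optimal for every user, and building honestly is exactly optimal for
the builder. \name supports any number $d$ of assets besides a numeraire, and
arbitrary quasilinear valuations of bounded size and surplus, including
fill-or-kill and basket orders. It also discovers prices. If one trader can move
the pool's price by at most $\delta$, then every trader ends up within
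$O(\sqrt\delta+\delta\sqrt d)$ of its best response at the final prices, whether
or not it was willing to trade at the initial ones. The mechanism escapes the
impossibility by giving the builder its own trading line and a small share of
the reported welfare.

We prove that the rate $\sqrt\delta$ is optimal in the worst case over block
sizes, even for two tokens and randomized mechanisms. With censorship
resilience, the optimal rate for a fixed number of assets is $\delta$. In this
model, therefore, censorship resilience is not a precondition for MEV
resilience, and what it buys is a quadratic improvement in efficiency. Finally,
we show that the bound on trader size cannot be dropped.
\end{abstract}
\end{titlepage}

\tableofcontents
\clearpage

\section{Introduction}
\label{sec:intro}

The builder of a block decides which transactions appear in it, and in what
order. The profit it can draw from this power is called miner extractable value
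(MEV)~\cite{flashboys}. Automated market makers (AMMs) are a leading source of
MEV. An AMM is a contract that trades with users out of a pool of assets, at
prices that move with every trade. A builder can therefore surround a user's
order with two of its own and pocket the price change~\cite{highfreq}.

Chan, Wu, and Shi~\cite{cws} proposed to remove MEV by mechanism design: the AMM
should clear each block's orders as a batch, under rules that make honesty
optimal for users and for the builder. Their mechanism needs a consensus layer
that sequences orders fairly. Shi, Zhang, Chung, and Li~\cite{otter} weakened
this assumption with \otter, which lets part of the surplus go to the community,
and needs only censorship resilience and uncongested blocks. They also proved
that, with finite blocks and a builder who can censor, every anonymous
incentive-compatible AMM is trivial. Later work adopts censorship resilience as
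unavoidable~\cite{clinch}.

This leaves out {\it plain consensus}, in which one builder fills a finite block
as it pleases, and which describes most deployed blockchains. We ask:

\begin{quote}
{\it Can an AMM be incentive compatible and efficient with no help from the
consensus layer? If so, how much efficiency does the lack of help cost?}
\end{quote}

\subsection{Our Results and Contributions}

We answer the first question positively with a mechanism called \name (a
``MARkeT with ENtry fees''), and we determine the answer to the second up to a
constant factor. Our bounds depend on one parameter $\delta$, the price impact
of the largest trader. Here quantities are scaled so that a trader's size is at
most $1$, and money so that its surplus at the initial price is at most $1$. For
a constant-product pool, $\delta$ is a constant times the ratio between the
largest trade and the pool's reserve. \name has the following properties.

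\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item {\bf MEV resilience under plain consensus.}
No combination of censoring, reordering, and injecting orders helps the builder,
even if it has its own demand to trade, and even if there are far more orders
than the block can hold. The guarantee is exact and ex post.

\item {\bf Truthfulness and sybil-proofness for general orders.}
No user gains by misreporting or by using several identities. A valuation may be
any bounded-size function of a bundle of assets, with no concavity or
substitutes condition.

\item {\bf Price discovery for all traders.}
We call an outcome {\it $\ell$-efficient} if every trader is within $\ell$ of its
best response to the pool's final prices and a market-clearing price for block
space. \name is $\ell$-efficient with $\ell\to0$ as $\delta\to0$. Earlier
incentive-compatible AMMs promise efficiency only to {\it eligible} orders, those
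willing to trade at the pool's initial price.
\end{enumerate}

\begin{theorem}[MEV resilience without censorship resilience]
\label{thm:intro-main}
For every number $d$ of non-numeraire assets and every block size, there is a
deterministic AMM mechanism under plain consensus that is individually rational,
needs no subsidy, is truthful and sybil-proof for users, is strategy-proof for a
builder with or without intrinsic demand, and is
$(10\sqrt\delta+60\,\delta\sqrt d)$-efficient.
\end{theorem}

If blocks are uncongested, the loss can be made nearly proportional to each
trader's own size, so that small traders are not priced out (\Cref{sec:small}).

\paragraph{Making the builder a shareholder.}
The impossibility of~\cite{otter} concerns mechanisms that cannot recognize any
order as the builder's. A contract does know which account built the current
block, however. \name gives that account one dedicated {\it line} on which it may
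trade. The builder remains free to hide behind ordinary identities, and we must
make the line more attractive than doing so.

The obvious design puts the line at the top of the block. This fails once prices
respond to demand, since the builder can buy at the initial price on its line
and sell at the clearing price under a pseudonym. We instead price the line at
the {\it end} of the batch. Now the builder would like to censor orders that
compete with its own. To offset this, we pay it a fraction $\eps$ of the reported
welfare, funded by an entry fee $\kappa$ on each executed order. The builder's
selfish objective becomes a weighted welfare, in which it counts $1/\eps$ times
as much as a user. We adopt this very objective as the allocation rule, and
charge users the matching VCG payments. Censoring then only shrinks the set over
which the builder optimizes.

Two attacks remain. The builder may forge orders to inflate the welfare, which
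is unprofitable if $\kappa\gtrsim\eps$. A user may exploit the builder's weight,
which distorts prices by $\delta/\eps$, by splitting into several identities. We
prove a price-stability lemma for non-convex markets, which shows that this is
unprofitable if $\kappa\gtrsim\delta/\eps+\delta\sqrt d$. Taking
$\eps\approx\sqrt\delta$ balances the two.

\paragraph{The price of censorship.}
The square root is inherent.

\begin{theorem}[The price of censorship]
\label{thm:intro-price}
Fix $d$. Consider the least $\ell$ for which incentive-compatible
$\ell$-efficient mechanisms exist for all block sizes and all pools with price
impact $\delta$. As $\delta\to0$, it is $\Theta(\sqrt\delta)$ under plain
consensus, and $\Theta(\delta)$ under censorship-resilient consensus. The upper
bounds are deterministic, and the lower bounds hold for randomized mechanisms.
\end{theorem}

\paragraph{Necessity of the size bound.}
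We bound only the net position that a trader is willing to end up with. Its
capital, its gross volume, and its number of identities are unlimited. A sandwich
attacker, for instance, has size zero. Some such bound is needed.

\begin{theorem}[Large traders preclude price discovery]
\label{thm:intro-whale}
If incentive compatibility must also hold for traders of size $m\le8/\delta$, and
a block holds more than $2m$ orders, then $\ell=\Omega(m\delta)$. This holds even
with censorship resilience, and even if efficiency is required only when all
traders have size at most $1$.
\end{theorem}

\paragraph{Scope.}
Utilities are quasilinear in a numeraire held by the pool. This covers orders to
buy or sell given quantities, but not orders that fix a spending budget in the
numeraire. As in~\cite{otter}, we study one batch and unilateral deviations. The
contract does work linear in the block size, but the builder solves an
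optimization problem for which we give a polynomial-time algorithm only when $d$
is fixed. We have not optimized constants.

\subsection{Comparison with Existing Approaches}

\paragraph{Mechanisms that rely on the consensus layer.}
The mechanisms of~\cite{cws,otter,clinch,weakeff} treat two assets and assume at
least censorship resilience. In their setting they achieve exact efficiency
notions for eligible orders, with no bound on trader size. \Cref{thm:intro-whale}
shows that such mechanisms cannot even approximately serve all orders. Exact
efficiency for all orders was already known to be
impossible~\cite{trilemma,otter}. We take surplus redistribution from \otter. If
all tokens must instead go to the traders, then deterministic anonymous
mechanisms cannot reach even weak local efficiency without fair
sequencing~\cite{weakeff}. Chan, Wu, and Shi~\cite{cws} ask for mechanisms with
many assets, with all-or-nothing orders, and without fair sequencing. Under our
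assumptions on valuations, and with surplus redistribution,
\Cref{thm:intro-main} provides all three at once.

\paragraph{Guarantees under plain consensus.}
Previous guarantees against a censoring builder are weaker than incentive
compatibility. Ferreira and Parkes~\cite{credible} protect a user's execution
price whenever the builder profits, and Chan, Wu, and Shi~\cite{cws} rule out
risk-free profit. The impossibility theorems of~\cite{otter}, for censorship and
for builder fees, use only sell orders of bounded size. It is thus the builder's
line, and not our size bound, that takes \name outside their scope.

\subsection{Additional Related Work}

\paragraph{Transaction fee mechanisms.}
Our division of labor between an off-chain builder and an on-chain rule follows
Roughgarden~\cite{roughgarden} and Chung and Shi~\cite{chungshi}. Letting the
builder write advice into the block appears in the work of Ganesh, Thomas, and
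Weinberg~\cite{gtw}. Off-chain solving, on-chain checking, and rewards tied to
surplus are used in practice by CoW Protocol~\cite{cow}. Bahrani, Garimidi, and
Roughgarden~\cite{bgr} show that no non-trivial fee mechanism is incentive
compatible for users and for a builder with arbitrary private values over blocks.
In an AMM, the builder's stake in another trader's order is limited by that
order's price impact, and \name exploits this.

\paragraph{Auctions and sybils.}
\name is an affine maximizer~\cite{roberts} with VCG
payments~\cite{vickrey,clarke,groves}. VCG is not sybil-proof in
general~\cite{yokoo04}, and it runs a deficit in two-sided markets~\cite{ms}.
Yokoo, Sakurai, and Matsubara~\cite{yokoo05} obtain a sybil-proof double auction
by fixing a threshold price in advance. Fees have been used to reduce the deficit
of double auctions~\cite{tatur}, costly identities to deter sybils in
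voting~\cite{wagman}, and swap fees are known to make small sandwiches
unprofitable~\cite{heimbach}. The rounding step in our stability lemma is the
classical Shapley--Folkman argument~\cite{starr}.

\section{Model}
\label{sec:model}

A pool holds a numeraire, which we call {\it money}, and $d\ge1$ other assets. A
{\it trade} $z\in\R^d$ lists the net amounts of these assets that a trader
receives. We write $|\cdot|$ for the Euclidean norm and $K$ for the closed unit
ball. All values, costs, and payments are stated net of the trade's worth at the
pool's initial prices. That worth is linear in the trade, so this convention
affects neither utilities nor accounting. A price is thus a deviation from the
initial price, and may be negative.

\paragraph{Orders.}
A {\it valuation} is an upper semicontinuous function
$v:\R^d\to\R\cup\{-\infty\}$ with $v(0)=0$, with $v\le1$, and with $v=-\infty$
outside $K$. As in~\cite{otter}, the value $-\infty$ marks positions that the
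trader will not take. A limit order is linear on a segment. The {\it
fill-or-kill} valuation $\fok ub$ has $v(u)=b$ and is $-\infty$ outside
$\{0,u\}$. A trader with {\it no demand} has $v=-\infty$ outside $\{0\}$. An {\it
order} is a valuation signed by an identity, and the {\it mempool} is the finite
set of submitted orders.

\paragraph{AMM mechanism.}
A {\it block} contains at most $k\in\{1,2,\dots,\infty\}$ orders, together with
any data that the builder chooses to write. A mechanism has two parts. The {\it
building algorithm} maps the mempool and the builder's valuation $v_0$ to a
block. The {\it contract} maps a block to a trade $z_j$ and a payment $x_j$ for
each order $j$ in it, and to a trade $z_0$ and a payment $x_0$ for the builder.
Other orders trade nothing and pay nothing. An order is {\it executed} if
$z_j\ne0$. The contract sees neither the mempool nor the owners of the
identities. In our lower bounds, both parts may be randomized, and utilities are
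taken in expectation.

\subsection{Strategy Space and Utility}

A strategic user may submit any finite set of orders, after seeing all the
others. A strategic builder sees the mempool and may produce any block
whatsoever, using any subset of the mempool and any orders from identities of its
own. In particular, it may run the building algorithm on an altered mempool and
with a false valuation. A player with valuation $v$ whose trades sum to $z$ and
whose payments sum to $x$ has utility $v(z)-x$.

This is the {\it plain} model. In the {\it censorship-resilient} model, the
contract receives the entire mempool and may execute at most $k$ orders. There
the builder has only the powers of a user, plus the choice of ordering.

\subsection{A Smooth Pricing Curve}

The pool charges $C(Z)$ for a net withdrawal $Z\in\R^d$, so its marginal price
afterward is $\nabla C(Z)$. We assume that $C:\R^d\to\R$ is convex and
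differentiable, and that for some $\delta\in(0,1]$:
\begin{enumerate}[label=(A\arabic*),leftmargin=3em,itemsep=1pt]
\item $C(0)=0$ and $\nabla C(0)=0$, and hence $C\ge0$;
\item $|\nabla C(X)-\nabla C(X')|\le\delta|X-X'|$ for all $X,X'$;
\item $|\nabla C(X)|\le1$ for all $X$.
\end{enumerate}
Convexity and (A2) imply~\cite[Theorem~2.1.5]{nesterov} that for all $X$ and $h$,
\begin{equation}
 \frac{|\nabla C(X+h)-\nabla C(X)|^2}{2\delta}
 \;\le\; C(X+h)-C(X)-\nabla C(X)\cdot h\;\le\;\frac{\delta|h|^2}2 .
 \label{eq:smooth}
\end{equation}

\paragraph{Constant product as a special case.}
A constant-product pool with reserve $r$ of one asset and initial price $\sigma$
charges $\sigma rt/(r-t)$ for $t$ units, before normalization. Continue this
function linearly beyond $t=r/2$, where the price is $4\sigma$. Its slope then
lies in $(0,4\sigma]$, and its second derivative is at most $16\sigma/r$. Let the
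largest trade be $Q\le3r/16$ units. Measuring quantities in units of $Q$ and money
in units of $3\sigma Q$ gives (A1)--(A3) with $\delta=16Q/(3r)$. Sell orders with
any nonnegative ask, and buy orders with limit price at most $4\sigma$, satisfy
$v(z)\le|z|$. \Cref{rem:cp} shows that, with such orders, \name never uses the
linear continuation.

\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm,itemsep=2pt]
\item {\bf Individual rationality.} When everyone is honest, each user and the
builder have nonnegative utility.

\item {\bf Feasibility.} The payments, including the builder's, sum to at least
$C(z_0+\sum_jz_j)$. The pool receives exactly this cost, and the excess goes to
the community, as in~\cite{otter}.

\item {\bf User incentive compatibility (UIC).} Whatever the other orders and the
honest builder's valuation, a user maximizes its utility by submitting its true
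valuation as a single order.

\item {\bf Strategy-proofness for the builder.} Whatever the mempool and its own
valuation, the builder maximizes its utility by running the building algorithm on
the true inputs.

\item {\bf $\ell$-efficiency.} When everyone is honest, the following holds with
probability $1$. Let $p_e=\nabla C(z_0+\sum_jz_j)$ be the final price. There is a
slot price $\tau\ge0$, equal to $0$ unless $k$ orders are executed, such that for
every user $j$ in the mempool and every $y\in K$,
\begin{align}
 v_j(z_j)-p_e\cdot z_j-\tau\one\{z_j\ne0\}
   &\ge v_j(y)-p_e\cdot y-\tau\one\{y\ne0\}-\ell, \label{eq:eff-user}\\
 v_0(z_0)-p_e\cdot z_0&\ge v_0(y)-p_e\cdot y-\ell. \label{eq:eff-builder}
\end{align}
\end{enumerate}
With $\ell=0$, the last property says that the allocation is a competitive
equilibrium for the assets and the block space. It is an approximate form of the
local efficiency of~\cite{trilemma}, imposed on all traders. We call a mechanism
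{\it incentive compatible} if it satisfies (1)--(4).

\subsection{Basic Facts}

The {\it welfare} of an outcome is $v_0(z_0)+\sum_jv_j(z_j)-C(z_0+\sum_jz_j)$. It
is the sum of all utilities and the redistributed surplus.

\begin{fact}[Efficiency bounds the welfare loss]
Suppose that an outcome is $\ell$-efficient. If another outcome executes at most
$k$ orders and changes the trades of $N$ traders, then its welfare is larger by at
most $N\ell$.
\end{fact}
\begin{proof}
Sum \eqref{eq:eff-user} and \eqref{eq:eff-builder} over these $N$ traders, taking
$y$ to be the new trade. By convexity, the pool's cost rises by at least $p_e$
times the change in the total trade. If $\tau>0$, the number of executed orders
cannot rise, so the slot terms only help.
\end{proof}

\section{Warmup: A VCG Auction with an Entry Fee}
\label{sec:warmup}

We first ignore the builder and design an auction that sees all orders. To
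prepare for \Cref{sec:full}, we let it use a perturbed cost $D=C+E$. For
$\beta\ge0$, call $E:\R^d\to\R$ {\it $\beta$-regular} if for all $X,X'$,
\begin{equation}
 E(X)-E(X')\le\beta\cdot\min\Bigl\{\delta|X-X'|,\ \
     |\nabla C(X)-\nabla C(X')|+\tfrac\delta2\Bigr\}.
 \label{eq:regular}
\end{equation}
Note that $D$ need not be convex. Put $\eta:=(\beta+1)\delta$. By
\eqref{eq:smooth} and \eqref{eq:regular},
\begin{equation}
 D(X+h)-D(X)\le\nabla C(X)\cdot h+\eta|h|\qquad\text{whenever }|h|\le2.
 \label{eq:local}
\end{equation}

\subsection{The Auction}

Fix an entry fee
\begin{equation}
 \kappa\ge(13\beta+4\sqrt d+13)\,\delta,
 \label{eq:fee}
\end{equation}
and define the {\it net value} of order $j$ by
$w_j(z):=v_j(z)-\kappa\one\{z\ne0\}$. An {\it allocation} of a set $S$ of orders
gives each $j\in S$ a trade $z_j\in K$, at most $k$ of them nonzero. Its {\it
score} is $\sum_jw_j(z_j)-D(Z)$, where $Z:=\sum_jz_j$. Let $W(S)$ be the highest
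score, which is attained by compactness and upper semicontinuity.

\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item {\bf Allocation rule.} Choose an allocation of highest score, breaking ties
arbitrarily.
\item {\bf Payment rule.} Order $i$ pays
$x_i:=v_i(z_i)-\bigl(W(S)-W(S\setminus\{i\})\bigr)$.
\end{itemize}
Unexecuted orders pay nothing, and an executed order pays
\begin{equation}
 x_i=\kappa+W(S\setminus\{i\})-\Bigl(\sum_{j\ne i}w_j(z_j)-D(Z)\Bigr).
 \label{eq:pay}
\end{equation}

\paragraph{Proof challenges.}
\otter derives sybil-proofness from the submodularity of its welfare function.
Our $W$ is not submodular. Buyers complement sellers, fill-or-kill orders
complement each other, and a fake order can evict a competitor from a full block.
We show instead that each sybil pays nearly the market price, and that $m$ sybils
move this price by only $O((\beta+\sqrt d+m)\delta)$. The $m-1$ additional fees
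outweigh the gain.

\subsection{Proofs for the Auction}

\begin{theorem}[The entry-fee auction]
\label{thm:auction}
Suppose that $E$ is $\beta$-regular and that \eqref{eq:fee} holds. Let
$p:=\nabla C(Z)$, where $Z$ is the total trade of the chosen allocation.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em,itemsep=1pt]
\item {\bf Well-formedness.} Every executed order satisfies
$p\cdot z_i+\kappa-\eta\le x_i\le v_i(z_i)$.
\item {\bf UIC.} No user gains from misreports or sybils, however ties are broken.
\item {\bf Competitive outcome.} There is a $\tau\ge0$, equal to $0$ unless $k$
orders are executed, with the following property. For every $p_e$ with
$|p_e-p|\le\delta$, condition \eqref{eq:eff-user} holds with $\ell=2\kappa$, and
every executed order satisfies $0\le x_i-p_e\cdot z_i-\tau\le2\kappa$.
\end{enumerate}
\end{theorem}

We need three lemmas. For the chosen allocation, let $\hat\tau$ be the maximum of
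$w_j(y)-p\cdot y$ over unexecuted orders $j$ and $y\in K$, or $0$ if all orders
are executed. Since $w_j(0)=0$, we have $\hat\tau\ge0$.

\begin{lemma}[Payments are nearly market prices]
\label{lem:pay}
Every executed order satisfies
\[
 x_i\ge\kappa+p\cdot z_i-\eta\qquad\text{and}\qquad
 x_i\ge\kappa+p\cdot z_i+\hat\tau-2\eta .
\]
If fewer than $k$ orders are executed, then $\hat\tau\le\eta$.
\end{lemma}
\begin{proof}
Deleting $i$ from the allocation gives a lower bound on $W(S\setminus\{i\})$. With
\eqref{eq:pay} and \eqref{eq:local}, it yields
$x_i\ge\kappa+D(Z)-D(Z-z_i)\ge\kappa+p\cdot z_i-\eta$. Giving $i$'s slot to an
unexecuted order $j$, with trade $y$, similarly yields
\[
 x_i\ge\kappa+w_j(y)+D(Z)-D(Z-z_i+y)\ge\kappa+p\cdot z_i+\bigl(w_j(y)-p\cdot y\bigr)-2\eta.
\]
If a slot is free, adding $j$ cannot raise the score, so
$w_j(y)\le D(Z+y)-D(Z)\le p\cdot y+\eta$.
\end{proof}

The next lemma is the key step. Fix a set of orders and a capacity $a$. Call an
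allocation {\it optimal for the shift $y\in\R^d$} if it maximizes
$\sum_jw_j(z_j)-D(y+\sum_jz_j)$ among allocations that execute at most $a$ orders.

\begin{lemma}[Price stability]
\label{lem:stable}
Let $A$ and $A'$ be optimal for the shifts $y$ and $y'$, with total trades $Z$ and
$Z'$. Put $X:=y+Z$ and $X':=y'+Z'$. Then
\[
 |\nabla C(X)-\nabla C(X')|\le\bigl(4\beta+2\sqrt d+|y-y'|+1\bigr)\delta .
\]
\end{lemma}
\begin{proof}
We may assume that $a$ is finite. Arrange each allocation in $a$ slots, with at
most one executed order per slot, so that an order executed in both occupies the
same slot in both. Exchanging the contents of any set $T$ of slots between $A$ and
$A'$ produces two allocations that respect the capacity and have the same combined
net value.

Let $u_i$ be the trade in slot $i$ of $A'$ minus the trade in slot $i$ of $A$, so
$|u_i|\le2$ and $\sum_iu_i=Z'-Z$. The polytope
$\{t\in[0,1]^a:\sum_it_iu_i=(Z'-Z)/2\}$ is nonempty and is cut out of the cube by
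$d$ equations. It thus has a vertex $t$ with at most $d$ fractional coordinates.
Put each $i$ in $T$ independently with probability $t_i$. The expected squared
distance from $\sum_{i\in T}u_i$ to $(Z'-Z)/2$ is
$\sum_it_i(1-t_i)|u_i|^2\le d$. Fix a set $T$ for which the distance is at most
$\sqrt d$.

After the exchange, the two shifted totals are $M+e$ and $M-e$, where
$M:=(X+X')/2$ and $|e|\le\rho:=\sqrt d+|y-y'|/2$. Adding the optimality
conditions for $A$ and $A'$, the net values cancel, and we get
\begin{equation}
 D(X)+D(X')\le D(M+e)+D(M-e).
 \label{eq:exchange}
\end{equation}
Let $g:=|\nabla C(X)-\nabla C(M)|$ and $g':=|\nabla C(X')-\nabla C(M)|$. Apply
\eqref{eq:smooth} at $M$. The linear terms cancel in pairs, so
\[
 C(X)+C(X')\ge2C(M)+\frac{(g+g')^2}{4\delta},\qquad
 C(M+e)+C(M-e)\le2C(M)+\delta\rho^2 .
\]
By \eqref{eq:regular} and (A2), $E(M+e)-E(X)\le\beta(g+\delta\rho+\delta/2)$, and
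likewise $E(M-e)-E(X')\le\beta(g'+\delta\rho+\delta/2)$. Substitute these bounds
into \eqref{eq:exchange} and write $\gamma:=(g+g')/(2\delta)$. We obtain
$\gamma^2\le\rho^2+2\beta\gamma+2\beta\rho+\beta$, that is,
\[
 (\gamma-\beta)^2\le(\beta+\rho)^2+\beta\le(\beta+\rho+\tfrac12)^2 .
\]
Hence $g+g'\le(4\beta+2\rho+1)\delta$, which proves the lemma.
\end{proof}

\begin{lemma}[One identity can imitate many]
\label{lem:imitate}
Let $S=O\cup I$ be a disjoint union. Suppose that the allocation $A$ chosen for
$S$ executes $m\ge1$ orders of $I$, whose trades sum to $z\in K$. Let $p$ and
$\hat\tau$ refer to $A$, and put $\Delta_m:=(4\beta+2\sqrt d+m+2)\delta$. Then for
every valuation $v$,
\[
 W(O\cup\{v\})-W(O)\ge v(z)-\kappa-p\cdot z-\hat\tau-2\eta-2\Delta_m .
\]
\end{lemma}
\begin{proof}
Let $A^\circ$ be an optimal allocation of $O$ alone, with trades $z_j^\circ$,
total $Z^\circ$, and price $p^\circ:=\nabla C(Z^\circ)$. Suppose that it executes
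$n^\circ$ orders. Since $A$ executes at most $k-m$ orders of $O$, there is a set
$J$ of $\max\{0,n^\circ-(k-m)\}\le m$ orders that are executed in $A^\circ$ but
not in $A$.

Consider the orders $O\setminus J$ with capacity $k-m$. The restriction of $A$ to
these orders is optimal for the shift $z$, since any improvement would improve
$A$. The restriction of $A^\circ$ respects the capacity. It is optimal for the
shift $\sum_{j\in J}z_j^\circ$, since any improvement, together with $J$, would
use at most $k$ slots and improve $A^\circ$. The two shifts differ by at most
$m+1$, so \Cref{lem:stable} gives $|p-p^\circ|\le\Delta_m$.

We now insert $v$ into $A^\circ$ with the trade $z$. If $J$ is empty, then
$A^\circ$ has a free slot, and we set $y:=0$ and $\omega:=0$. Otherwise we evict
some $j\in J$, and set $y:=z_j^\circ$ and $\omega:=w_j(y)$. In both cases
$\omega-p\cdot y\le\hat\tau$, because the orders of $J$ are unexecuted in $A$. By
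\eqref{eq:local},
\begin{align*}
 W(O\cup\{v\})-W(O)&\ge v(z)-\kappa-\omega-p^\circ\cdot(z-y)-2\eta\\
 &\ge v(z)-\kappa-p\cdot z-(\omega-p\cdot y)-2\eta-2\Delta_m. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \Cref{thm:auction}]
Part (a) follows from \Cref{lem:pay} and $W(S)\ge W(S\setminus\{i\})$.

For (b), let $O$ be the other users' orders. A truthful user with valuation $v$
obtains $U:=W(O\cup\{v\})-W(O)\ge0$. Suppose that it submits a set $I$ instead, of
which $m$ orders are executed, with net trade $z$. We may assume $z\in K$, as its
utility is otherwise $-\infty$. If $m=0$, its utility is $0$. If $m=1$, let $i$ be
the executed order. Since $W(S\setminus\{i\})\ge W(O)$, \eqref{eq:pay} bounds the
utility by
\[
 v(z)-\kappa+\sum_{j\in O}w_j(z_j)-D(Z)-W(O)\le W(O\cup\{v\})-W(O)=U .
\]
If $m\ge2$, apply the second bound of \Cref{lem:pay} to one executed sybil, and
the first bound to the others. In total, they pay at least
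$m\kappa+p\cdot z+\hat\tau-(m+1)\eta$. By \Cref{lem:imitate}, $U$ exceeds the
utility of the deviation by at least
\[
 (m-1)\kappa-(m+3)\eta-2\Delta_m
 \ge(m-1)\bigl(\kappa-5\eta-(8\beta+4\sqrt d+8)\delta\bigr)\ge0 .
\]
Here we used $m+3\le5(m-1)$ and $m+2\le4(m-1)$, and then \eqref{eq:fee}.

For (c), let $\tau:=\hat\tau$ if $k$ orders are executed, and $\tau:=0$ otherwise.
Then $\tau\le\hat\tau\le\tau+\eta$ by \Cref{lem:pay}. For an executed order $i$,
\Cref{lem:pay} bounds $x_i$ from below, and \Cref{lem:imitate} with $I=\{i\}$ and
$v=v_i$ bounds it from above:
\[
 \kappa-2\eta\le x_i-p\cdot z_i-\tau\le\kappa+3\eta+2\Delta_1 .
\]
Replacing $p$ by $p_e$ changes the middle term by at most $\delta$. By
\eqref{eq:fee}, $3\eta+2\Delta_1+\delta\le\kappa$, which gives the payment bounds.

It remains to check \eqref{eq:eff-user}. We bound the gain from moving to $y$ at
the prices $(p,\tau)$. If $j$ is executed and $y\ne0$, the move is feasible and
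cannot raise the score, so the gain is at most $2\eta$ by \eqref{eq:local}. If $j$
is executed and $y=0$, there is no gain, as
$v_j(z_j)\ge x_j\ge p\cdot z_j+\tau$. If $j$ is unexecuted, the gain is at most
$\kappa+\hat\tau-\tau\le\kappa+\eta$. Replacing $p$ by $p_e$ adds at most
$2\delta$, and $\kappa+2\eta+2\delta\le2\kappa$.
\end{proof}

\begin{corollary}[With censorship resilience]
\label{cor:cr}
In the censorship-resilient model, there is a deterministic incentive-compatible
mechanism that is $34\,\delta\sqrt d$-efficient.
\end{corollary}
\begin{proof}
Let the contract run the auction with $E=0$, $\beta=0$, and
$\kappa=17\delta\sqrt d$, treating the builder as a user. The ordering can affect
only the tie-breaking. The payments sum to at least $\nabla C(Z)\cdot Z\ge C(Z)$,
by part (a) and convexity. The rest is \Cref{thm:auction}.
\end{proof}

\section{The Full Mechanism}
\label{sec:full}

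\paragraph{Intuition and additional proof challenges.}
Under plain consensus, the contract cannot run the auction, because it sees only
the orders that the builder shows it. The builder must run the auction, and must
want to. We arrange for its utility to be $\eps$ times the score, for a
perturbation $E$ that encodes its own valuation. The contract only enforces a
floor on each payment. The floor makes a forged order cost at least as much as it
adds to the builder's share.

\paragraph{Detailed description.}
Set
\[
 \eps:=3\sqrt\delta,\qquad \beta:=1+1/\eps,\qquad
 \kappa:=5\sqrt\delta+30\,\delta\sqrt d ,
\]
and define the net values $w_j$ as before. These parameters satisfy
\eqref{eq:fee}, whose right-hand side equals
$\frac{13}3\sqrt\delta+(26+4\sqrt d)\delta$. They also satisfy
$\kappa\ge\eps+\eta$, since $\eps+\eta=\frac{10}3\sqrt\delta+2\delta$.

\begin{mdframed}
{\bf The \name contract.}
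A block lists at most $k$ orders, each with a trade $z_j\in K\setminus\{0\}$ and a
payment $x_j$. It also contains the builder's line $z_0\in K$. Let $Z$ be the total
trade of the listed orders, excluding $z_0$.
\begin{enumerate}[leftmargin=6mm,itemsep=1pt]
\item The block is {\it valid} if every listed order satisfies
\begin{equation}
 \nabla C(Z)\cdot z_j+\eps\le x_j\le v_j(z_j).
 \label{eq:valid}
\end{equation}
If it is invalid, nobody trades or pays.
\item Otherwise, carry out the listed trades and payments, give the builder $z_0$,
and charge it
\begin{equation}
 x_0:=\underbrace{C(Z+z_0)-C(Z)}_{\text{cost of trading last}}
   -\eps\underbrace{\Bigl(\sum_jw_j(z_j)-C(Z+z_0)\Bigr)}_{\text{reported net welfare}} .
 \label{eq:builder-pay}
\end{equation}
\item Pay $C(Z+z_0)$ to the pool, and redistribute the rest.
\end{enumerate}
{\bf The \name building algorithm.}
Given the mempool $S$ and the builder's valuation $v_0$, define
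\begin{equation}
 E(Z):=\min_{y\in K}\Bigl\{\beta\bigl(C(Z+y)-C(Z)\bigr)-v_0(y)/\eps\Bigr\}.
 \label{eq:E}
\end{equation}
Run the auction of \Cref{sec:warmup} on $S$ with $D=C+E$. List the executed orders
with their trades and payments. Let $z_0$ attain the minimum in \eqref{eq:E} at
the chosen total $Z$.
\end{mdframed}

\begin{theorem}[Main theorem]
\label{thm:main}
Suppose that $C$ satisfies (A1)--(A3). In the plain model, for every block size
$k$, \name is individually rational, feasible, UIC, strategy-proof for the
builder, and $2\kappa$-efficient. Moreover, with $(p_e,\tau)$ as in the definition
of efficiency, every executed order pays between $p_e\cdot z_j+\tau$ and
$p_e\cdot z_j+\tau+2\kappa$.
\end{theorem}

\paragraph{Implementation.}
The contract evaluates each listed valuation once, and evaluates $C$ and
$\nabla C$ a constant number of times. Suppose that trades are restricted to
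multiples of $1/L$ in each coordinate, which does not affect the proofs. Then the
builder can compute $W(S)$ by a dynamic program whose state consists of the number
of orders scanned, the number executed, and the total trade. For $n$ orders, the
allocation and all payments take $(2nL)^{O(d)}$ operations.

\section{Proofs for the Full Mechanism}
\label{sec:proofs}

\subsection{Well-Formedness, Individual Rationality, and Feasibility}

\begin{lemma}
\label{lem:E}
For every valuation $v_0$, the function $E$ in \eqref{eq:E} is $\beta$-regular.
\end{lemma}
\begin{proof}
Let $y$ attain the minimum for $X'$, and put $g(X):=C(X+y)-C(X)$. Then
$E(X)-E(X')\le\beta(g(X)-g(X'))$. By (A2), $|\nabla g|\le\delta$ everywhere. By
\eqref{eq:smooth}, $0\le g(X)-\nabla C(X)\cdot y\le\delta/2$ everywhere. These give
the two bounds in \eqref{eq:regular}.
\end{proof}

Thus \Cref{thm:auction} applies. Since $\kappa-\eta\ge\eps$, part (a) shows that
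the honest block is valid and that users have nonnegative utility. Next,
rearranging \eqref{eq:builder-pay} gives
\begin{equation}
 v_0(z_0)-x_0=\eps\Bigl(\sum_jw_j(z_j)-C(Z)
   -\bigl[\beta\bigl(C(Z+z_0)-C(Z)\bigr)-v_0(z_0)/\eps\bigr]\Bigr).
 \label{eq:aligned}
\end{equation}
The bracket is at least $E(Z)$, with equality for the honest $z_0$. The honest
builder therefore has utility $\eps W(S)$, and this is the maximum of
\eqref{eq:aligned} over all allocations of $S$ and all $z_0\in K$. It is
nonnegative, because trading nothing gives $0$.

Feasibility holds for every valid block, honest or not. If $n$ orders are listed,
then \eqref{eq:valid} and $w_j\le1$ give
\[
 x_0+\sum_jx_j-C(Z+z_0)\ge
 \bigl(\nabla C(Z)\cdot Z-C(Z)\bigr)+(\eps n-\eps n)+\eps\,C(Z+z_0)\ge0 .
\]

\subsection{Incentive Compatibility}

\paragraph{Users.}
The function $E$ depends on the builder's valuation, but not on the mempool.
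Hence UIC is part (b) of \Cref{thm:auction}. This covers any attempt by a user to
influence the builder's trade, since that response is built into $E$.

\paragraph{The builder.}
An invalid block gives utility $0$, so consider any valid block. Let $R$ be the
listed orders that come from the mempool, with total trade $Z_R$. Let $I$ be the
listed orders that the builder owns, with total trade $\zeta$. Thus
$Z=Z_R+\zeta$, and the builder's net trade is $z:=z_0+\zeta$. We may assume that
$z\in K$.

Compare this with dropping $I$, keeping the trades of $R$, and putting all of $z$
on the builder's line. Let $x_0'$ be the value of \eqref{eq:builder-pay} after
this change. The pool's total trade is $Z_R+z$ in both cases, so
\begin{align*}
 x_0+\sum_{i\in I}x_i-x_0'
 &=C(Z_R)-C(Z)+\sum_{i\in I}\bigl(x_i-\eps w_i(z_i)\bigr)\\
 &\ge C(Z-\zeta)-C(Z)+\nabla C(Z)\cdot\zeta\;\ge\;0 .
\end{align*}
The first inequality uses \eqref{eq:valid} and $w_i\le1$, and the second is
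convexity. The builder's utility is therefore at most $v_0(z)-x_0'$. This is the
value of \eqref{eq:aligned} at an allocation of the true mempool $S$, namely the
one that executes only $R$. It is at most $\eps W(S)$, the honest utility.

\subsection{Efficiency}

The final price $p_e=\nabla C(Z+z_0)$ is within $\delta$ of $\nabla C(Z)$. Part (c)
of \Cref{thm:auction} thus gives \eqref{eq:eff-user} and the payment bounds. By
\eqref{eq:E}, the builder's trade maximizes $v_0(y)-(1+\eps)C(Z+y)$ over $K$. So
for every $y\in K$, using \eqref{eq:smooth}, (A3), and $|y-z_0|\le2$,
\begin{equation}
\begin{aligned}
 v_0(y)-v_0(z_0)&\le(1+\eps)\bigl(C(Z+y)-C(Z+z_0)\bigr)\\
 &\le p_e\cdot(y-z_0)+(\delta+\eps)|y-z_0| .
\end{aligned}
\label{eq:builder-regret}
\end{equation}
Since $\delta+\eps\le\kappa$, condition \eqref{eq:eff-builder} holds with
$\ell=2\kappa$. This completes the proof of \Cref{thm:main}, and hence of
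\Cref{thm:intro-main}. \qed

\begin{remark}[The builder is indifferent to users' payments]
The contract cannot verify the VCG payments, since they depend on excluded orders.
The builder's utility does not depend on them, so it is only weakly motivated to
compute them correctly. Some indifference is unavoidable. If the revenue of a
builder with no demand rose with an order that is never executed, it would forge
that order, and if the revenue fell, it would censor the order. In any case,
\eqref{eq:valid} ensures that no builder can give a truthful user negative
utility.
\end{remark}

\begin{remark}[Constant-product pools]
\label{rem:cp}
Take the pool of \Cref{sec:model}, and admit only orders with $v(z)\le|z|$. If a
valid block lists an order with $z_j>0$, then \eqref{eq:valid} gives
$C'(Z)\le1-\eps$, so $C'(Z+z_0)\le1-\eps+\delta<1$. Otherwise $Z+z_0\le1$, which is
a withdrawal of at most $Q<r/2$ units. In both cases the pool ends on the true
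constant-product curve, whatever the block size.
\end{remark}

\section{Smaller Fees for Smaller Traders}
\label{sec:small}

A flat fee weighs most on small traders. When blocks are uncongested, an almost
proportional fee suffices. Let $f(s):=s\ln(e/s)$, with $f(0):=0$. This function is
increasing on $[0,1]$, and $f(s)\ge s$. Say that a trader has {\it size} $s\le1$ if
its valuation is $-\infty$ whenever $|z|>s$.

\begin{theorem}[Nearly proportional fees]
\label{thm:small}
Suppose that $k=\infty$ and that all orders satisfy $v(z)\le|z|$. Modify \name by
setting $w_j(z):=v_j(z)-\kappa f(|z|)$, and by replacing $\eps$ in
\eqref{eq:valid} with $\eps|z_j|$. The resulting mechanism is incentive compatible
in the plain model. Every trader of size $s$ is within $2\kappa f(s)$ of its best
response to the final price.
\end{theorem}

\begin{proof}
Write $s_i:=|z_i|$. Equation \eqref{eq:pay} now holds with $\kappa f(s_i)$ in place
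of $\kappa$. Deleting $i$, as in \Cref{lem:pay}, gives
\begin{equation}
 x_i\ge\kappa f(s_i)+p\cdot z_i-\eta s_i\ge p\cdot z_i+\eps s_i ,
 \label{eq:small-pay}
\end{equation}
so the honest block is valid. The proofs of feasibility and of strategy-proofness
for the builder used only $x_j-\eps w_j(z_j)\ge\nabla C(Z)\cdot z_j$, which still
holds. Individual rationality is unchanged. For a user of size $s$, optimality of
the allocation and \eqref{eq:local} bound the gain from any other trade at the
price $p_e$ by $\kappa f(s)+2s(\eta+\delta)\le2\kappa f(s)$. For the builder, use
\eqref{eq:builder-regret}.

It remains to prove UIC. Deviations with at most one executed order are handled as
before. Suppose that the user's executed orders are $1,\dots,m$, with $m\ge2$, with
$s_1$ the largest size, and with net trade $z\in K$. Put $\zeta:=z-z_1$ and
$\lambda:=\sum_{i\ge2}s_i$, so that $|\zeta|\le\min\{2,\lambda\}$. Let $G(y)$ be the
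maximum of $\sum_{j\in O}w_j(z_j)-D(y+\sum_{j\in O}z_j)$ over allocations of the
other users' orders $O$. Then $G(0)=W(O)$, and the chosen allocation, restricted to
$O$, attains $G(z)$.

If we remove order $1$, keep the other sybils' trades, and reoptimize $O$, we find
that
\[
 x_1\ge\kappa f(s_1)+G(\zeta)-G(z).
\]
Let $p^\circ$ be the price at an allocation attaining $G(0)$. By \eqref{eq:local},
$G(\zeta)\ge G(0)-p^\circ\cdot\zeta-\eta\lambda$. The proof of \Cref{lem:stable} does
not use the form of the fee, so $|p-p^\circ|\le\Delta:=(4\beta+2\sqrt d+2)\delta$.
Adding \eqref{eq:small-pay} for $i\ge2$ gives
\[
 \sum_{i=1}^mx_i\ge\kappa\sum_{i=1}^mf(s_i)+G(0)-G(z)-(2\eta+\Delta)\lambda .
\]
We claim that $\sum_if(s_i)\ge f(|z|)+\lambda/2$. Let $t:=s_1+\lambda\ge|z|$.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item If $t\le1$, then $f(|z|)\le f(t)$, and
$\sum_if(s_i)-f(t)=\sum_is_i\ln(t/s_i)\ge\lambda\ln2$, because $s_i\le t/2$ for
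$i\ge2$.
\item If $t>1$, then $f(|z|)\le1$, and $\sum_if(s_i)-1=(t-1)+\sum_is_i\ln(1/s_i)$.
For $s_1<1/2$, this is at least $t\ln2$. For $s_1\ge1/2$, it is at least
$(t-1)+s_1(1-s_1)\ge(t-s_1)/2=\lambda/2$.
\end{itemize}
This proves the claim. By \eqref{eq:fee}, $\kappa/2\ge2\eta+\Delta$. The utility of
the deviation is therefore at most
$v(z)-\kappa f(|z|)+G(z)-G(0)\le W(O\cup\{v\})-W(O)$, the truthful utility.
\end{proof}

\section{The Price of Censorship}
\label{sec:lower}

We now show that the rate $\sqrt\delta$ cannot be improved. Our lower bounds take
$d=1$ and the pool
\begin{equation}
 C(Z):=\begin{cases}\delta Z^2/2,&|Z|\le1/\delta,\\ |Z|-1/(2\delta),&|Z|>1/\delta,\end{cases}
 \label{eq:huber}
\end{equation}
which satisfies (A1)--(A3). They extend to larger $d$ by adding assets that nobody
trades.

\begin{theorem}[Lower bound under plain consensus]
\label{thm:lower}
Let $5\le k\le1/(3\sqrt\delta)$. For the pool \eqref{eq:huber}, no possibly
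randomized mechanism in the plain model is both incentive compatible and
$(k\delta/4)$-efficient. In particular, for $\delta\le1/225$ and
$k=\lfloor1/(3\sqrt\delta)\rfloor$, every incentive-compatible $\ell$-efficient
mechanism has $\ell>\sqrt\delta/15$.
\end{theorem}

The idea is to let groups of buyers and sellers outbid each other in turn, so that
the price swings back and forth. A builder who trades could undo each swing by
censoring the newest group, so each swing must raise its revenue. A builder can
also forge all the outbid groups for free. The last group alone must then fund the
accumulated revenue, and it cannot.

\begin{proof}
Suppose that such a mechanism exists, and put $\ell:=k\delta/4$ and
$\rho:=3k\delta$. Let $\mu(S)\ge0$ be the expected utility of an honest builder with
no demand on the mempool $S$. By efficiency, such a builder never trades, and a
trader $\fok ub$ receives only $0$ or $u$. The total trade is at most
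$k+1\le1/\delta$ in absolute value, so $p_e$ is $\delta$ times the total trade. Since
$k\ge5$, we always have
\begin{equation}
 |p_e|+\ell\le(k+1)\delta+k\delta/4<\rho/2 .
 \label{eq:range}
\end{equation}
For $t=1,\dots,T:=\lfloor1/\rho\rfloor$, let $u_t:=(-1)^t$, and let the {\it level}
$L_t$ consist of $k$ users with valuation $\fok{u_t}{t\rho}$. Put
$S_t:=L_1\cup\dots\cup L_t$.

\paragraph{On $S_t$, exactly the orders of $L_t$ are executed.}
This holds with probability $1$, whatever the builder's valuation. Indeed, suppose
that an order of $L_t$ is unexecuted. Then \eqref{eq:eff-user} and \eqref{eq:range}
give $\tau>t\rho-\rho/2>0$. So $k$ orders are executed, and one of them is from a
lower level. For that order, \eqref{eq:eff-user} with $y=0$ gives
$\tau<(t-1)\rho+\rho/2$, a contradiction. Since the builder trades at most one unit,
it follows that
\begin{equation}
 u_tp_e\ge(k-1)\delta>k\delta/2+\ell\qquad\text{on the mempool }S_t .
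 \label{eq:swing}
\end{equation}

\paragraph{Each level raises the builder's revenue.}
Fix $t\ge2$, and consider the builder valuations $v^+:=\fok{u_t}{k\delta/2}$ and
$v^-:=\fok{u_t}{-k\delta/2}$.

On $S_t$, by \eqref{eq:swing} and \eqref{eq:eff-builder}, the builder $v^+$ never
trades. A builder with no demand could claim to be $v^+$ and collect the same
revenue. So the honest utility of $v^+$ on $S_t$ is at most $\mu(S_t)$.

On $S_{t-1}$, we have $u_tp_e<-k\delta/2-\ell$, so the builder $v^-$ always trades.
Its utility is at least $\mu(S_{t-1})$, because it could claim to have no demand.

Now let the builder $v^+$, facing $S_t$, censor $L_t$ and claim to be $v^-$. It
always trades, and it values the trade by $k\delta$ more than $v^-$ does. Its utility
is therefore at least $\mu(S_{t-1})+k\delta$. Strategy-proofness gives
$\mu(S_t)\ge\mu(S_{t-1})+k\delta$, and hence
\[
 \mu(S_T)\ge(T-1)k\delta\ge\tfrac13-2k\delta .
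\]

\paragraph{The last level cannot fund this revenue.}
A builder with no demand, facing $L_T$ alone, can forge $S_{T-1}$ and run the
building algorithm on $S_T$. The forged orders are never executed, and by individual
rationality their expected payments are at most $0$. So $\mu(L_T)\ge\mu(S_T)$.

On the mempool $L_T$, suppose that one user reports $\fok{u_T}{\rho/2}$ instead. If
this order were unexecuted, the block would have a free slot, so $\tau=0$, and
\eqref{eq:range} would contradict \eqref{eq:eff-user}. The order is thus always
executed, and by individual rationality it pays at most $\rho/2$ in expectation. By
UIC, each truthful user in $L_T$ also pays at most $\rho/2$ in expectation.
Feasibility and $C\ge0$ now give $\mu(L_T)\le k\rho/2$. Altogether,
\[
 \tfrac13\le\tfrac32k^2\delta+2k\delta\le2k^2\delta\le\tfrac29 ,
\]
a contradiction. For the last claim, note that $\lfloor x\rfloor\ge5x/6$ when $x\ge5$.
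\end{proof}

\Cref{thm:intro-price} follows from \Cref{thm:main,thm:lower} for plain consensus. For
censorship-resilient consensus, it follows from \Cref{cor:cr} and the case $m=1$ of
\Cref{thm:whale} below. The lower bound $\Omega(\sqrt\delta)$ uses blocks of about
$1/\sqrt\delta$ orders. We do not know the optimal rate under plain consensus for much
larger blocks.

\begin{thebibliography}{YSM05}
\small
\bibitem[BGR23]{bgr} M.~Bahrani, P.~Garimidi, and T.~Roughgarden. Transaction fee
mechanism design with active block producers. arXiv:2307.01686, 2023.
\bibitem[Cla71]{clarke} E.~H. Clarke. Multipart pricing of public goods. {\it Public
Choice}, 11, 1971.
\bibitem[CoW]{cow} CoW Protocol documentation. \url{https://docs.cow.fi}.
\bibitem[CS23]{chungshi} H.~Chung and E.~Shi. Foundations of transaction fee mechanism
design. In {\it SODA}, 2023.
\bibitem[CWS24]{cws} T-H.~H. Chan, K.~Wu, and E.~Shi. Mechanism design for automated
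market makers. arXiv:2402.09357, 2024.
\bibitem[DGK$^+$20]{flashboys} P.~Daian, S.~Goldfeder, T.~Kell, Y.~Li, X.~Zhao,
I.~Bentov, L.~Breidenbach, and A.~Juels. Flash boys 2.0. In {\it IEEE S\&P}, 2020.
\bibitem[FP23]{credible} M.~V.~X. Ferreira and D.~C. Parkes. Credible decentralized
exchange design via verifiable sequencing rules. In {\it STOC}, 2023.
\bibitem[Gro73]{groves} T.~Groves. Incentives in teams. {\it Econometrica}, 41, 1973.
\bibitem[GTW24]{gtw} A.~Ganesh, C.~Thomas, and S.~M. Weinberg. Revisiting the
primitives of transaction fee mechanism design. In {\it EC}, 2024.
\bibitem[HW22]{heimbach} L.~Heimbach and R.~Wattenhofer. Eliminating sandwich attacks
with the help of game theory. In {\it AsiaCCS}, 2022.
\bibitem[LSZ26]{trilemma} Y.~Li, E.~Shi, and M.~Zhang. A trilemma in AMM mechanism
design. arXiv:2605.27602, 2026.
\bibitem[MS83]{ms} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for
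bilateral trading. {\it Journal of Economic Theory}, 29, 1983.
\bibitem[Nes04]{nesterov} Y.~Nesterov. {\it Introductory Lectures on Convex
Optimization}. Kluwer, 2004.
\bibitem[Rob79]{roberts} K.~Roberts. The characterization of implementable choice
rules. In {\it Aggregation and Revelation of Preferences}. North-Holland, 1979.
\bibitem[Rou21]{roughgarden} T.~Roughgarden. Transaction fee mechanism design. In {\it
EC}, 2021.
\bibitem[Sta69]{starr} R.~M. Starr. Quasi-equilibria in markets with non-convex
preferences. {\it Econometrica}, 37, 1969.
\bibitem[SZCL26]{otter} E.~Shi, M.~Zhang, H.~Chung, and Y.~Li. Otter: A provably
MEV-resilient automated market maker via surplus redistribution. arXiv:2609.03474, 2026.
\bibitem[Tat05]{tatur} T.~Tatur. On the trade off between deficit and inefficiency and
the double auction with a fixed transaction fee. {\it Econometrica}, 73, 2005.
\bibitem[Vic61]{vickrey} W.~Vickrey. Counterspeculation, auctions, and competitive
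sealed tenders. {\it Journal of Finance}, 16, 1961.
\bibitem[WC08]{wagman} L.~Wagman and V.~Conitzer. Optimal false-name-proof voting rules
with costly voting. In {\it AAAI}, 2008.
\bibitem[YSM04]{yokoo04} M.~Yokoo, Y.~Sakurai, and S.~Matsubara. The effect of
false-name bids in combinatorial auctions. {\it Games and Economic Behavior}, 46, 2004.
\bibitem[YSM05]{yokoo05} M.~Yokoo, Y.~Sakurai, and S.~Matsubara. Robust double auction
protocol against false-name bids. {\it Decision Support Systems}, 39, 2005.
\bibitem[ZLS$^+$26]{clinch} C.~Zhang, Y.~Li, E.~Shi, M.~Zhang, L.~Xia, and Q.~Han.
Sybil-proofness of generalized adaptive clinching and implications for blockchain
mechanism design. arXiv:2610.36629, 2026.
\bibitem[ZQT$^+$21]{highfreq} L.~Zhou, K.~Qin, C.~F. Torres, D.~V. Le, and A.~Gervais.
High-frequency trading on decentralized on-chain exchanges. In {\it IEEE S\&P}, 2021.
\bibitem[ZXS$^+$26]{weakeff} C.~Zhang, L.~Xia, E.~Shi, M.~Zhang, Q.~Han, and Y.~Li.
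Tight characterizations of AMM mechanism design under weak efficiency.
arXiv:2610.36635, 2026.
\end{thebibliography}

\appendix

\section{Why Bound the Traders' Size?}
\label{sec:whale}

A large trader can pose as a crowd of small ones. If the price follows the crowd, the
large trader can set it and take most of the gains from trade. A truthful mechanism
must concede this much to a large buyer and to a large seller alike, and it cannot
afford both. The argument is in the spirit of Myerson and Satterthwaite~\cite{ms}, and
proves \Cref{thm:intro-whale}.

Fix an integer $1\le m\le8/\delta$, and put $a:=m\delta/8\le1$. The {\it large buyer}
has valuation $v(z)=az$ on $[0,m]$, and the {\it large seller} has valuation $v(z)=-az$
on $[-m,0]$. Both valuations are $-\infty$ elsewhere. For $m=1$, they belong to our
model.

\begin{theorem}[Lower bound in terms of trader size]
\label{thm:whale}
Take the pool \eqref{eq:huber} and $k>2m$. Consider a possibly randomized mechanism, in
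either consensus model, that also accepts the large buyer's and the large seller's
orders. Suppose that it is individually rational, feasible, and UIC, and that it is
$\ell$-efficient whenever all traders have size at most $1$. Then $\ell\ge m\delta/256$.
\end{theorem}

\begin{proof}
Suppose that $\ell<m\delta/256=a/32$. Throughout, the builder is honest and has no
demand. By feasibility and individual rationality, the users' expected utilities sum to
at most the expected welfare. Let $B$ and $Y$ denote the total amounts bought and sold.

\paragraph{Small traders.}
Take $m$ buyers $\fok1{-a/2}$ and $m$ sellers $\fok{-1}{9a/16}$. The block cannot be
full, so $\tau=0$. If some seller is unexecuted, then $p_e\le-9a/16+\ell<0$. Each buyer
then gains at least $a/16-\ell>\ell$ by trading, so all buyers are executed. This gives
$B>Y$ and $p_e>0$, a contradiction. Hence all sellers are executed. By individual
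rationality, each pays at most $9a/16$ in expectation.

\paragraph{One large trader.}
Now let the large seller face the $m$ small buyers. By posing as the $m$ small sellers,
it obtains at least $am-9am/16=7am/16$. By UIC, it obtains this much truthfully as well.
Since $ax-C(-x)\le a^2/(2\delta)=am/16$ for all $x$, the welfare in this profile is
\[
 aY-\tfrac a2B-C(B-Y)=\tfrac a2B+a(Y-B)-C(B-Y)\le\tfrac a2B+\tfrac{am}{16}.
\]
It follows that $\mathbb E[B]\ge3m/4$. By individual rationality, the small buyers'
expected payments sum to at most $-\frac a2\mathbb E[B]$.

\paragraph{Two large traders.}
Finally, let the large buyer face the large seller. By posing as the $m$ small buyers, it
obtains at least $\frac{3a}2\cdot\frac{3m}4=9am/8$, and by UIC it obtains this much
truthfully. The pool is symmetric, so the same argument with the directions exchanged
gives the large seller at least $9am/8$. The two utilities sum to at least $9am/4$,
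whereas the welfare is at most $2am$. This is a contradiction.
\end{proof}

\end{document}
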